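\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{example}{\begin{exmp}\rm}{\end{exmp}}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\ka}{{\cal A}}
\newcommand{\kh}{{\cal H}}
\newcommand{\kj}{{\cal J}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ric}{{\rm Ric}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

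\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm{\Large\bf Harmonic Forms and Lefschetz Operators\\
beyond First Order}}

\bigskip

\bigskip

Let $X$ be a compact connected K\"ahler manifold of dimension $N$. We write
$\kh_\omega$ for the harmonic forms of a K\"ahler form $\omega$, and we move
$\omega$ along a line $\omega_t=\omega+tv$, where $v$ is a closed real
$(1,1)$-form. Huybrechts computed the derivative of $\kh_{\omega_t}$ at $t=0$
and deduced a criterion for a form to stay harmonic to first order
\cite[Thm.\ 3.9, Cor.\ 3.10]{H2}. (For a Riemannian first order formula see
\cite{La}.) We determine the variation to all orders, and then ask how
much of $\omega$ can be recovered from $\kh_\omega$.

Thm.\ \ref{allorders} gives a closed formula for every Taylor coefficient of
the $\omega_t$-harmonic representative of a class, together with a criterion
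for staying harmonic to any given order. Only finitely many orders matter,
and we find the exact number (see also Example \ref{sharp} and Thm.\
\ref{space}).

\bigskip

{\it A form that stays harmonic to order $2N-1$ is harmonic for all K\"ahler
forms $\omega_t$. For no $N$ does order $2N-2$ suffice. For the whole
space, first order is enough: if all forms in $\kh_\omega$ stay harmonic to
first order, then $\kh_{\omega_t}=\kh_\omega$ for all K\"ahler forms
$\omega_t$.}

\bigskip

It follows that the directions $v$ in which $\kh_\omega$ is stationary form a
Jordan algebra, and that the fibres of the map $\omega\mapsto\kh_\omega$ are
symmetric cones. Parallel forms are obvious stationary directions. Our
principal geometric result, Thm.\ \ref{torelli}, says that on a large class of
manifolds there are no others. This class contains the Calabi-Yau manifolds,
which motivated \cite{H2}, and the Fano manifolds. Nothing is assumed about the
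curvature of the metric.

\bigskip

{\it Suppose that $N\geq2$ and that $-K_X$ is nef. For any K\"ahler form
$\omega$, the space $\kh_\omega^{N-1,N-1}$ is stationary to first order in the
direction $v$ if and only if $v$ is parallel. Two K\"ahler metrics on $X$ have
the same harmonic $(N-1,N-1)$-forms if and only if they have the same
Levi-Civita connection.}

\bigskip

In particular, on an irreducible Calabi-Yau or hyperk\"ahler manifold every
K\"ahler metric is determined up to scale by its harmonic forms. One would
like to drop the hypothesis on $K_X$, but the statement then becomes false in
every dimension $N\geq3$ (Example \ref{kuga}).

The second theorem of \cite{H2} concerns the dual Lefschetz operators
$\Lambda_\omega$ on cohomology. Following Looijenga and Lunts \cite{LL}, one
says that $X$ has the Jordan-Lefschetz property if these commute for all
K\"ahler classes. By \cite[Thm.\ 2.2]{H2} one always has
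$[\Lambda_\omega,\Lambda_{\omega+tv}]=O(t^2)$. The higher order obstructions
were left open there. It turns out that along a line there is only one
(Thm.\ \ref{JL}).

\bigskip

{\it The commutator $[\Lambda_\omega,\Lambda_{\omega+tv}]$ either vanishes to
order exactly three at $t=0$ or vanishes identically. In the second case the
dual Lefschetz operators of all K\"ahler classes on the line commute.}

\bigskip

Order three occurs in every dimension $N\geq3$. We also show that the
Jordan-Lefschetz property can be read off from the $3$-jet of
$\omega\mapsto\Lambda_\omega$ at any one K\"ahler class (Thm.\ \ref{onepoint}).

Apart from \cite{H1,H2}, the closest earlier work deals with geometrically
formal metrics, for which all products of harmonic forms are harmonic. For
such K\"ahler metrics Nagy \cite{Na} showed that the harmonic $(1,1)$-forms are
closed under the Jordan product and have constant eigenvalues and closed
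spectral components. Guo and Zheng \cite{GZ} showed that the harmonic
representative of a K\"ahler class is then a K\"ahler form with the same
harmonic forms. Sect.\ \ref{cones} proves statements of this kind without
formality. Splitting theorems under pointwise conditions on the Ricci tensor
were obtained in \cite{ADM,Na} from Sekigawa's integral formula \cite{Se}. In
order to do without such conditions we combine three known ideas on the
non-compact leaves of a foliation: the curvature of the normal bundle of a
Monge-Amp\`ere foliation \cite{Bu,KP}, the Schwarz lemma for period maps as
used in \cite{TZ}, and the metrics of almost non-negative Ricci curvature of
\cite{DPS}.

Sect.\ \ref{pencils} contains the algebra of $sl_2$-triples, which is applied
to cohomology in Sect.\ \ref{jordanlefschetz}. The expansion of harmonic forms
is derived in Sect.\ \ref{expansion}. In Sect.\ \ref{cones} we describe the
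K\"ahler forms with given harmonic forms on an arbitrary $X$, and Sect.\
\ref{nef} treats the case that $-K_X$ is nef.

\section{Pencils of $sl_2$-representations}\label{pencils}

Let $V$ be a finite dimensional complex representation of $sl_2$. We use the
letters $e,h,f$ both for the standard basis, with $[e,f]=h$, $[h,e]=2e$,
$[h,f]=-2f$, and for its image in $\End(V)$. Weights in $\End(V)$ refer to
$\ad h$. Recall that $\ad e$ is injective in weight $-2$.

Fix $x\in\End(V)$ of weight two with $[e,x]=0$. Call $t$ regular if
$(e+tx)^k$ maps the weight space $V_{-k}$ bijectively to $V_k$ for all
$k\geq0$. This excludes only finitely many values, and $t=0$ is regular.
For regular $t$ there is a unique $f(t)$ of weight $-2$ with $[e+tx,f(t)]=h$,
and it depends rationally on $t$ (cf.\ \cite[Sect.\ 1]{LL}). The coefficients
of $f(t)=\sum f_kt^k$ are determined by
\begin{equation}\label{rec}
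f_0=f,\qquad [e,f_k]=[f_{k-1},x].
\end{equation}
We set
$$\Theta:=(\ad x)^3f\qquad\hbox{and}\qquad w:=\exp(e)\exp(-f)\exp(e).$$
Thus $wew^{-1}=-f$ and $wfw^{-1}=-e$.

\begin{proposition}\label{cubic}---
One has $[f,f(t)]=-\frac16\,t^3\,w\Theta w^{-1}+O(t^4)$.
\end{proposition}

\prf Since $x$ has weight two and is killed by $\ad e$, there is an
$sl_2$-equivariant linear map $sl_2\to\End(V)$ sending $e$ to $x$. The image of
$-f$ solves (\ref{rec}) for $k=1$, so it equals $f_1$. Hence $[f,f_1]=0$ and
$f_1=wxw^{-1}$.

The first of these identities applies equally at every regular $t$, where it
reads $[f(t),f'(t)]=0$. The coefficients of $t$ and $t^2$ in this equation give
$$[f,f_2]=0,\qquad 3[f,f_3]=-[f_1,f_2].$$
As $f_2$ has weight $-2$ and is killed by $\ad f$, we get from (\ref{rec})
$$2f_2=[f,[e,f_2]]=[f,[f_1,x]]=[f_1,[f,x]]=[f_1,[e,f_1]]=-(\ad f_1)^2e.$$
Therefore $[f,f_3]=\frac16(\ad f_1)^3e=-\frac16w\Theta w^{-1}$.\qed

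\bigskip

Once the cubic term vanishes, the representation extends to the current algebra
$sl_2[z]=sl_2\otimes\IC[z]$, and this removes all further obstructions.

\begin{proposition}\label{current}---
The following are equivalent.

{\it i)} $\Theta=0$.

{\it ii)} The representation extends to a homomorphism
$\rho:sl_2[z]\to\End(V)$ with $\rho(ez)=x$.

{\it iii)} $[f(s),f(t)]=0$ for all regular $s,t$.

{\it iv)} $[f,f(t)]=0$ for one regular $t\ne0$.

\noindent If they hold, then $f_k=(-1)^k\rho(fz^k)$.
\end{proposition}

\prf Assume {\it i)}. The subalgebra ${\mathfrak n}=\IC f\oplus z\,sl_2[z]$ is
the positive part of the affine algebra $A_1^{(1)}$. By the Gabber-Kac theorem
\cite[Thms.\ 7.4, 9.11]{Kac} it is generated by $f$ and $ez$ with the defining
relations $(\ad f)^3(ez)=0$ and $(\ad ez)^3f=0$. The pair $f,x$ satisfies the
first relation because $x$ is a highest weight vector of weight two, and the
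second by assumption. This defines $\rho$ on ${\mathfrak n}$. Extend it linearly
to $sl_2[z]=\IC e\oplus\IC h\oplus{\mathfrak n}$ by the given action of $e$ and
$h$. For $a=h$ and then for $a=e$, consider the set of $y\in{\mathfrak n}$
with $[\rho(a),\rho(y)]=\rho([a,y])$. It contains $f$ and $ez$, and it is a
subalgebra by the Jacobi identity. For $a=e$ this uses the case $a=h$ and the
inclusion $[e,{\mathfrak n}]\subset\IC h\oplus{\mathfrak n}$. So $\rho$ is a
homomorphism.

If {\it ii)} holds, the operators $(-1)^k\rho(fz^k)$ solve (\ref{rec}). Hence
they are the $f_k$. They commute, which gives {\it iii)} by rationality.
Clearly {\it iii)} implies {\it iv)}.

If {\it iv)} holds, then $f$ is a lowest weight vector of weight $-2$ for the
triple $(e+tx,h,f(t))$. Thus $(\ad e+t\ad x)^3f=0$. The operators $\ad e$ and
$\ad x$ commute, and
$(\ad e)^3f$, $(\ad x)(\ad e)^2f=-2[x,e]$ and $(\ad x)^2(\ad e)f=(\ad x)^2h$
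all vanish. What remains is $t^3\Theta=0$.\qed

\bigskip

To compare different pencils we need a consequence of Garland's identities
\cite{Gar}. We include the short proof.

\begin{lemma}\label{garland}---
Let $y$ be a vector of weight $-2$ in a finite dimensional $sl_2[z]$-module. If
$(fz^k)y=0$ for $0\leq k\leq3$, then $(fz^k)y=0$ for all $k$.
\end{lemma}

\prf Multiplying $2\times2$ matrices one checks the identity of formal series
$$\exp(tfz)\exp(ue)=\exp\Big(\frac{ue}{1+tuz}\Big)
\exp\big(-h\log(1+tuz)\big)\exp\Big(\frac{tfz}{1+tuz}\Big)$$
in $t,u$. By the Campbell-Hausdorff formula it holds in every $sl_2[z]$-module.
Let $k\geq4$, suppose $(fz^j)y=0$ for $j<k$, and apply both sides to $y$. The
last factor on the right yields $y+(-1)^{k-1}t^ku^{k-1}(fz^k)y+O(t^{k+1})$. The
other two factors involve only monomials $t^au^b$ with $a\leq b$. So the
coefficient of $t^ku^{k-1}$ on the right is $(-1)^{k-1}(fz^k)y$. On the left it
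is a multiple of $(fz)^ke^{k-1}y$. This is zero, because $fy=0$ implies
$e^3y=0$.\qed

\section{The obstruction to the Jordan-Lefschetz property}\label{jordanlefschetz}

In this section $\omega$ is a K\"ahler class and $v\in H^{1,1}(X,\IR)$. We take
$V=H^*(X,\IC)$, $e=L_\omega$, $f=\Lambda_\omega$ and $x=L_v$, where $L$
denotes the cup product. Then $h$ acts on $H^k$ by $k-N$, and
$f(t)=\Lambda_{\omega+tv}$. The obstruction is the operator of degree four
$$\Theta_\omega(v)=[L_v,[L_v,[L_v,\Lambda_\omega]]].$$

\begin{theorem}\label{JL}---
On any compact K\"ahler manifold one has
$$[\Lambda_\omega,\Lambda_{\omega+tv}]
=-\frac{t^3}{6}\,w\,\Theta_\omega(v)\,w^{-1}+O(t^4).$$
Moreover, $\Theta_\omega(v)=0$ if and only if $\Lambda_\omega$ commutes with
$\Lambda_{\omega+tv}$ for one K\"ahler class $\omega+tv$ with $t\ne0$. In this
case the operators $\Lambda_{\omega+tv}$ all commute with each other, and the
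polynomial $\int_X(\omega+tv)^N$ has only real roots.
\end{theorem}

\prf Everything but the last assertion follows from Prop.\ \ref{cubic} and
\ref{current}. Let $\Theta_\omega(v)=0$. The kernel of $\rho$ is
$sl_2\otimes I$ for a non-zero ideal $I\subset\IC[z]$. Choose forms representing
$\omega$ and $v$ and identify $V$ with $\kh_\omega$. The harmonic projection
commutes with $\Lambda_\omega$. Hence $\rho(hz)=[L_v,\Lambda_\omega]$ is the
same commutator on forms followed by this projection. The commutator on forms
is pointwise self-adjoint (see (\ref{jordan}) below), so $\rho(hz)$ is
self-adjoint.

Therefore $\ad\rho(hz)$ is diagonalizable with real eigenvalues. It acts on
$e\otimes\IC[z]/I$ as multiplication by $2z$, so $I$ is generated by a
polynomial with simple real roots $\mu_i$. The Chinese remainder theorem
provides commuting triples $(e_i,h_i,f_i)$ with $h=\sum h_i$,
$L_\omega=\sum e_i$ and $L_v=\sum\mu_ie_i$. For degree reasons $1\in H^0(X)$ is
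a lowest weight vector for each of them, say of weight $-n_i$. Then
$\sum n_i=N$ and $e_i^{n_i+1}(1)=0$. Expanding
$(\sum(1+t\mu_i)e_i)^N(1)$ we find
$(\omega+tv)^N=\prod(1+t\mu_i)^{n_i}\cdot\omega^N$.\qed

\begin{example}---
Let $X$ be the blow-up of $\IP^N$ in a point, $N\geq3$. In a suitable basis of
$H^{1,1}(X,\IR)$ the top self-intersection is $a^N-b^N$, which is not a product
of real linear forms. So for every $\omega$ and every $v\notin\IR\omega$ the
commutator vanishes to order exactly three.
\end{example}

\begin{theorem}\label{onepoint}---
Fix one K\"ahler class $\omega$. Then $X$ has the Jordan-Lefschetz property if
and only if
$$[\Lambda_{\omega+su},\Lambda_{\omega+tv}]\equiv0\mod(s^4,t^4)
\qquad\hbox{for all }u,v\in H^{1,1}(X,\IR).$$
\end{theorem}

\prf Only sufficiency needs a proof. Write
$\Lambda_{\omega+tv}=\sum f_k(v)t^k$. The assumption is that
$[f_j(u),f_k(v)]=0$ for $j,k\leq3$. The case $j=0$, $k=3$ gives
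$\Theta_\omega(v)=0$. So each $v$ makes $\End(V)$ an $sl_2[z]$-module, on which
$fz^k$ acts as $(-1)^k\ad f_k(v)$. Apply Lemma \ref{garland} to $y=f_j(u)$,
$j\leq3$. It shows that $[f_j(u),f_k(v)]=0$ for $j\leq3$ and all $k$. Now apply
it to $y=f_k(v)$ and the module structure defined by $u$. This removes the
restriction on $j$. By rationality any two dual Lefschetz operators
commute.\qed

\section{Change of harmonic forms to all orders}\label{expansion}

From now on $\omega$ is a K\"ahler form, $v$ is a closed real $(1,1)$-form, and
all operators act on forms. The parameter $t$ ranges over the interval on
which $\omega_t=\omega+tv$ is positive. The Green operator $G$ and the
operators $*$, $d^*$, $\Lambda$ belong to $\omega$, while $\Lambda(t)$ is the
dual Lefschetz operator of $\omega_t$. We put $d^c=i(\bar\partial-\partial)$, so
that $d^*=[\Lambda,d^c]$.

\begin{definition}---
Let $A$ be the self-adjoint endomorphism of $T^{1,0}X$ with
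$v(Y,\bar Z)=\omega(AY,\bar Z)$. We denote by $v_k$ the real $(1,1)$-form that
corresponds to $A^k$, and by $\Lambda_k=*^{-1}L_{v_k}*$ the adjoint of the
multiplication by $v_k$.
\end{definition}

Thus $v_0=\omega$ and $v_1=v$. The other $v_k$ need not be closed. At a given
point choose a coframe $\zeta_j$ with $\omega=\sum\theta_j$ and
$v=\sum\lambda_j\theta_j$, where $\theta_j=\frac i2\zeta_j\wedge\bar\zeta_j$.
The multiplications $e_j$ by $\theta_j$ and their adjoints $f_j$ generate
commuting $sl_2$-triples $(e_j,h_j,f_j)$. One has
$L_{v_k}=\sum\lambda_j^ke_j$ and $\Lambda_k=\sum\lambda_j^kf_j$. This gives
\begin{equation}\label{jordan}
[L_v,\Lambda]=\sum_j\lambda_jh_j,\qquad
[[L_v,\Lambda],L_{v_k}]=2L_{v_{k+1}}
\end{equation}
and, with the second equality valid for small $t$,
\begin{equation}\label{lambdat}
\Lambda(t)=\sum_j(1+t\lambda_j)^{-1}f_j=\sum_{k\geq0}(-t)^k\Lambda_k.
\end{equation}

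For $\alpha\in\kh_\omega$ let $\alpha(t)$ be the $\omega_t$-harmonic form
cohomologous to $\alpha$. We say that $\alpha$ {\it stays harmonic to order $m$}
if $\alpha(t)=\alpha+O(t^{m+1})$.

\begin{theorem}\label{allorders}---
Let $\alpha\in\kh_\omega$ and set $K_k=dGd^c\Lambda_k$.

{\it i)} In any given Sobolev norm and for small $t$ there is a convergent
expansion $\alpha(t)=\alpha+\sum_{m\geq1}\alpha_mt^m$, where
$$\alpha_m=(-1)^m\sum_{r\geq1}\ \sum_{\substack{k_1+\dots+k_r=m\\ k_i\geq1}}
K_{k_1}\cdots K_{k_r}\alpha.$$

{\it ii)} The form $\alpha$ stays harmonic to order $m$ if and only if
$d^c\Lambda_k\alpha=0$ for $1\leq k\leq m$. For $\alpha$ of pure type this
means that the products $v_k\wedge*\alpha$, $1\leq k\leq m$, are coclosed.

{\it iii)} Suppose that $\alpha$ stays harmonic to order $2N-1$, or that it is
$\omega_t$-harmonic for $2N$ distinct values of $t$. Then it is
$\omega_t$-harmonic for all $t$.
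\end{theorem}

\prf Harmonic forms of a K\"ahler metric are closed under $d$ and $d^c$. On
$d^c$-closed forms the codifferential of $\omega_t$ equals $-d^c\Lambda(t)$. In
particular,
\begin{equation}\label{harm}
d^c\Lambda(t)\alpha(t)=0,
\end{equation}
and so $d^*\alpha(t)=d^c(\Lambda(t)-\Lambda)\alpha(t)$. The Hodge decomposition
of $\alpha(t)$ with respect to $\omega$ now reads
$$\alpha(t)=\alpha+dGd^*\alpha(t)=\alpha+dGd^c(\Lambda(t)-\Lambda)\alpha(t).$$
The operator $dGd^c(\Lambda(t)-\Lambda)=\sum_{k\geq1}(-t)^kK_k$ has order zero.
On each Sobolev space it is analytic in $t$ and of norm $O(t)$. The Neumann
series proves {\it i)}.

For {\it ii)} we use induction and assume $\alpha_1=\dots=\alpha_{m-1}=0$. The
coefficients of $t^m$ in the last equation and in (\ref{harm}) are
$$\alpha_m=(-1)^mdGd^c\Lambda_m\alpha,\qquad
d^*\alpha_m=(-1)^md^c\Lambda_m\alpha.$$
Hence $\alpha_m=0$ if and only if $d^c\Lambda_m\alpha=0$. If $\alpha$ is of pure
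type, so is $\Lambda_m\alpha=*^{-1}(v_m\wedge*\alpha)$, and this form is
$d^c$-closed exactly when it is closed.

For {\it iii)} let $D=\det(1+tA)$ and $R=D\cdot\Lambda(t)\alpha$. By
(\ref{lambdat}) these are polynomials in $t$ with smooth coefficients, of degree
at most $N$ and $N-1$, respectively. Thus
$$D^2\,d^c\Lambda(t)\alpha=D\,d^cR-d^cD\wedge R$$
is a polynomial of degree at most $2N-1$. Under either assumption it has $2N$
zeros counted with multiplicity, so it vanishes.\qed

\begin{remark}---
The form called $h(v,\alpha)$ in \cite{H2} is $d^*\alpha_1$. So the expression
computed in \cite[Thm.\ 3.9]{H2} from primitive decompositions equals
$-d^c\Lambda_1\alpha$. Since $v\wedge*\alpha$ is closed, the case $m=1$ of {\it
ii)} says that a harmonic form $\alpha$ of pure type stays harmonic to first
order if and only if $v\wedge*\alpha$ is harmonic. This is a restatement of
\cite[Cor.\ 3.10]{H2}.
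\end{remark}

\begin{example}\label{sharp}---
The order $2N-1$ is optimal. Let $X=(\IC/\IZ[i])^N$ with
$\omega=\frac i2\sum dz_j\wedge d\bar z_j$, and let $\varphi$ be a non-constant
smooth real function of $z_1$ alone. Define
$v=\frac i2\sum a_{jk}\,dz_j\wedge d\bar z_k$ by $a_{11}=\varphi$, by $a_{jk}=1$
for $|j-k|=1$, and by $a_{jk}=0$ otherwise. This form is closed. For
$\alpha=\frac i2dz_N\wedge d\bar z_N$ the function $\Lambda_k\alpha$ is the
$(N,N)$-entry of the $k$-th power of the matrix $(a_{jl})$. It counts the walks
of length $k$ from $N$ to $N$ on the path with vertices $1,\dots,N$ and a loop
of weight $\varphi$ at $1$. The shortest such walk that uses the loop is unique
and has length $2N-1$. So $\Lambda_k\alpha$ is constant for $k\leq2N-2$, whereas
$\Lambda_{2N-1}\alpha=\varphi$. Thus $\alpha$ stays harmonic to order $2N-2$
and no further.
\end{example}

\section{K\"ahler forms with the same harmonic forms}\label{cones}

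The behaviour seen in Example \ref{sharp} disappears when all harmonic forms
are considered at once.

\begin{theorem}\label{space}---
For a closed real $(1,1)$-form $v$ the following are equivalent.

{\it i)} Every $\alpha\in\kh_\omega$ stays harmonic to first order.

{\it ii)} $v\wedge\kh_\omega\subset\kh_\omega$.

{\it iii)} $\kh_{\omega_t}=\kh_\omega$ for all $t$.

{\it iv)} $\kh_{\omega_t}=\kh_\omega$ for one $t\ne0$.
\end{theorem}

\prf The space $\kh_\omega$ is $*$-invariant and spanned by forms of pure type.
So the first order criterion shows that {\it i)} and {\it ii)} are equivalent.
If {\it ii)} holds, then $\kh_\omega$ is invariant under $L_v$ and $\Lambda$, and
by (\ref{jordan}) under all $L_{v_k}$. Thm.\ \ref{allorders} gives
$\kh_\omega\subset\kh_{\omega_t}$, and both spaces have the same dimension. This
proves {\it iii)}, and hence {\it iv)}. Finally, if {\it iv)} holds, then
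$\kh_\omega$ is invariant under multiplication by $\omega$ and by $\omega+tv$,
which gives {\it ii)}.\qed

\bigskip

Let $\kj_\omega$ be the real vector space of all $v$ satisfying these
conditions. We identify real $(1,1)$-forms with self-adjoint endomorphisms as
before.

\begin{corollary}---
The space $\kj_\omega$ is a finite dimensional Euclidean Jordan algebra with
unit $\omega$ for the product $\frac12(AA'+A'A)$. Its symmetric cone is the set
of K\"ahler forms $\omega'$ with $\kh_{\omega'}=\kh_\omega$.
\end{corollary}

\prf Since $1\in\kh_\omega$, one has $\kj_\omega\subset\kh_\omega^{1,1}$. If
$v\in\kj_\omega$, then $L_{v_2}$ preserves $\kh_\omega$. Hence $v_2$ is
closed and lies in $\kj_\omega$. A space of self-adjoint endomorphisms that
is closed under squares is a formally real, i.e.\ Euclidean, Jordan algebra. By
the spectral theorem \cite[Ch.\ III]{FK}, each element is a real linear
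combination of orthogonal idempotents with sum one, and it belongs to the
symmetric cone exactly when the coefficients are positive. So this cone consists
of the positive forms in $\kj_\omega$. Now apply the theorem to
$v=\omega'-\omega$.\qed

\bigskip

We say that $v$ {\it splits} $\omega$ if the eigenvalues of $A$ are constant
and the components $\omega_i$ of $\omega$ along the eigenbundles are closed.
The next proposition obtains this from the behaviour of just two forms. When all
products of harmonic two-forms are harmonic, the conclusion is due to Nagy
\cite[Prop.\ 3.1]{Na}, and the use of $\Lambda(v^2)$ below is his.

\begin{proposition}\label{split}---
Let $N\geq2$. Then $v$ splits $\omega$ in each of the following cases.

{\it a)} The forms $v$ and $v^2$ are $\omega$-harmonic.

{\it b)} The form $v$ is K\"ahler, $v^{N-1}$ is $\omega$-harmonic, and
$\omega^{N-1}$ is $v$-harmonic.
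\end{proposition}

\prf Let $\nabla$ be the Levi-Civita connection of $\omega$ and let $Y,Z$ be
vectors of type $(1,0)$. The form corresponding to a self-adjoint endomorphism
$C$ is closed if and only if $(\nabla_YC)Z$ is symmetric in $Y,Z$. In
particular, $B(Y,Z):=(\nabla_YA)Z$ is symmetric. We claim that in both cases
$\tr A$ is constant and
\begin{equation}\label{sym}
B(AY,Z)=B(Y,AZ).
\end{equation}
Note that (\ref{sym}) implies
\begin{equation}\label{trace}
\tr(A^k\nabla_YA)=\tr\big(Z\mapsto B(A^kY,Z)\big)=(A^kY)(\tr A)
\end{equation}
for $k\geq0$, and also for $k=-1$ if $A$ is invertible.

In case {\it a)} the function $\tr A=\Lambda v$ is constant. The form
$\Lambda(v^2)=2(\tr A)v-2v_2$ is harmonic, so $v_2$ is closed. As
$(\nabla_YA^2)Z=B(Y,AZ)+AB(Y,Z)$, this gives (\ref{sym}).

In case {\it b)} the Hodge dual of $v^{N-1}$ with respect to $\omega$ and the
Hodge dual of $\omega^{N-1}$ with respect to $v$ are closed. Up to the factor
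$(N-1)!$ they correspond to $(\det A)A^{-1}$ and $(\det A)^{-1}A^2$. With
$\vartheta=\partial\log\det A$ it follows that
$$\vartheta(Y)Z-B(Y,A^{-1}Z)\qquad\hbox{and}\qquad B(Y,AZ)-\vartheta(Y)A^2Z$$
are symmetric. For orthonormal eigenvectors $Y,Z$ with eigenvalues
$\lambda,\mu>0$ this says
$$\lambda\mu\big(\vartheta(Y)Z-\vartheta(Z)Y\big)=(\lambda-\mu)B(Y,Z)
=\lambda^2\vartheta(Z)Y-\mu^2\vartheta(Y)Z.$$
The coefficients of $Z$ show that $\vartheta(Y)=0$. Hence $\vartheta=0$ and
$(\lambda-\mu)B(Y,Z)=0$, which is (\ref{sym}). By (\ref{trace}) one has
$(A^{-1}Y)(\tr A)=\vartheta(Y)=0$, so $\tr A$ is constant. This proves the
claim.

By (\ref{trace}) all the real functions $\tr A^k$ are constant, and therefore so
are the eigenvalues. By (\ref{sym}) the expression
$(\nabla_YA^k)Z=\sum_{a+b=k-1}A^aB(Y,A^bZ)$ is symmetric, so all $v_k$ are
closed. The $\omega_i$ are linear combinations of the $v_k$ with constant
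coefficients.\qed

\bigskip

Multiplication by a parallel form commutes with the Laplacian \cite{Ch}. Hence
$\kj_\omega$ contains all parallel real $(1,1)$-forms. Kuga's fibre varieties
\cite{Ku} show that it can be larger.

\begin{example}\label{kuga}---
Let $\pi:X\to S$ be a smooth family of polarized abelian varieties of dimension
$g$, with a zero section and non-constant period map, over a compact K\"ahler
manifold $(S,\omega_S)$. Such $X$ exist in every dimension $N\geq3$: take
abelian surfaces with quaternionic multiplication over a compact Shimura curve,
and form the product with $\IP^{N-3}$.

Locally over $S$ write the fibre coordinates as $z=x+\tau y$, where $\tau$ is
the period matrix and $x,y\in\IR^g$. The coordinates $x,y$ make $X$ a flat torus
bundle. The polarization gives a global closed form
$$\beta=\sum dx_j\wedge dy_j=\frac i2\,{}^t\zeta\,(\im\tau)^{-1}\wedge\bar\zeta,
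\qquad\zeta=dx+\tau\,dy=dz-d\tau\cdot y.$$
It is of type $(1,1)$, and $\kappa_s=\pi^*\omega_S+s\beta$ is a K\"ahler form for
all $s>0$.

The forms whose coefficients do not depend on $x,y$ make up the subcomplex
$\bigoplus_b\ka^*(S,R^b\pi_*\IC)$ of the de Rham complex. It computes
$H^*(X,\IC)$, as one sees over small balls in $S$ and then by Mayer-Vietoris.
It is elliptic on $S$ and invariant under the Hodge operator of $\kappa_s$. Its
harmonic elements are therefore all the $\kappa_s$-harmonic forms. The summands
are orthogonal subcomplexes, and the $L^2$-product on the $b$-th one depends
on $s$ only through the factor $s^{g-b}$. Hence $\kh_{\kappa_s}$ is independent
of $s$.

However, $\beta$ is not parallel. Otherwise the components of $\zeta$ would span
a holomorphic subbundle of $\Omega_X$, and the coefficients of $d\tau\cdot y$
would be holomorphic. Since $y=(\im\tau)^{-1}\im z$, this forces $d\tau=0$.
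\end{example}

\section{Manifolds with nef anticanonical bundle}\label{nef}

Recall that $-K_X$ is nef if for every $\varepsilon>0$ there is a smooth real
function $\varphi_\varepsilon$ with
$\Ric(\omega)+i\partial\bar\partial\varphi_\varepsilon\geq-\varepsilon\omega$.
This is a condition on $X$ and not on $\omega$.

\begin{theorem}\label{torelli}---
Let $X$ be a compact K\"ahler manifold of dimension $N\geq2$ with $-K_X$ nef,
and let $\omega$ be any K\"ahler form on $X$. For a closed real $(1,1)$-form $v$
the following are equivalent.

{\it i)} All forms in $\kh_\omega^{N-1,N-1}$ stay harmonic to first order.

{\it ii)} The forms $v$ and $v^2$ are harmonic.

{\it iii)} The form $v$ is parallel.

{\it iv)} $\kh_{\omega_t}=\kh_\omega$ for all $t$.

\noindent Moreover, a K\"ahler form $\omega'$ satisfies
$\kh_{\omega'}^{N-1,N-1}=\kh_\omega^{N-1,N-1}$ if and only if it has the same
Levi-Civita connection as $\omega$.
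\end{theorem}

The proof uses three known results, which we state first. A complete K\"ahler
manifold has {\it bounded geometry} if every point is the centre of a
holomorphic chart of fixed radius in which the metric is uniformly equivalent
to the Euclidean one and has uniformly bounded derivatives of each order.

\bigskip

{\bf (A)} (Cheng-Yau \cite[Thm.\ 4.4]{CY}) Let $(M^n,\omega_M)$ have bounded
geometry, let $\psi$ be a function that is bounded in these charts together with
each of its derivatives, and let $\varepsilon>0$. Then there is a smooth bounded
function $u$ such that $\tilde\omega=\omega_M+i\partial\bar\partial u$ is
uniformly equivalent to $\omega_M$ and
$\tilde\omega^n=e^{\varepsilon u+\psi}\omega_M^n$.

{\bf (B)} (Royden \cite{Ro}) Let $\tau$ be a holomorphic map from a complete
K\"ahler manifold $(M,\tilde\omega)$ with
$\Ric(\tilde\omega)\geq-\varepsilon\tilde\omega$ to a K\"ahler manifold
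$(M',\kappa)$ whose holomorphic sectional curvature is bounded above by a
negative constant. Then $\tau^*\kappa\leq C\varepsilon\tilde\omega$, where $C$
depends only on that constant.

{\bf (C)} (Garnett \cite{Ga}, Candel \cite{Ca}) On a compact foliated Riemannian
manifold the heat semigroup along the leaves preserves the continuous
functions. It also preserves every harmonic measure, in particular the product
of the Riemannian volume of the leaves with a holonomy invariant transverse
measure.

\begin{proposition}\label{foliation}---
Assume that $-K_X$ is nef. Let $\omega=\eta+\sigma$ be a K\"ahler form, where
$\eta$ and $\sigma$ are closed semi-positive $(1,1)$-forms of constant ranks $n$
and $N-n$. Then $F=\ker\sigma$ is a holomorphic subbundle of the tangent bundle.
\end{proposition}

\prf We may assume $0<n<N$. The kernels of $\eta$ and $\sigma$ are orthogonal
complements of each other. Since $\sigma$ is closed and of type $(1,1)$, the
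bundle $F$ is tangent to a smooth foliation whose leaves $M$ are complex
submanifolds of dimension $n$. We put $\omega_M=\omega|_M=\eta|_M$.

\smallskip

{\it The period map of a leaf.} Let $W=W^{1,0}\oplus W^{0,1}$ be the bundle of
complex one-forms vanishing on $F$. Along a leaf $M$ it carries the flat Bott
connection $D_Y\xi=\iota_Yd\xi$, for which $\sigma\in\bigwedge^2W$ is parallel.
Let $\xi$ be a section of $W^{1,0}$. If $Y\in F^{0,1}$, then
$D_Y\xi=\iota_Y\bar\partial\xi$ is of type $(1,0)$. So $D^{0,1}$ preserves
$W^{1,0}$ and induces on it the holomorphic structure of the conormal bundle of
$M$. If $Y\in F^{1,0}$, then the $(0,1)$-part of $D_Y\xi$ is
$$T(Y,\xi):=\iota_Y\bar\partial\xi\in W^{0,1}.$$
This is a smooth tensor on $X$. If it vanishes, then $\bar\partial\xi$ is a
$(0,1)$-form with values in $W^{1,0}$ for all $\xi$. In that case $W^{1,0}$ and
its annihilator $F^{1,0}$ are holomorphic. So we have to prove $T=0$.

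On the universal cover of $M$ choose a flat real frame $a_j,b_j$ of $W$ with
$\sigma=\sum a_j\wedge b_j$. The form $\sigma$ is of type $(1,1)$ and positive
transversally to $F$. Hence $W^{1,0}$ has a unique frame $\zeta=a+\tau b$, where
$\tau$ takes values in the Siegel upper half space of degree $N-n$, and
$\sigma=\frac i2\,{}^t\zeta(\im\tau)^{-1}\wedge\bar\zeta$. For $Y\in F^{0,1}$ the
components of $D_Y\zeta=Y(\tau)b$ lie in $W^{1,0}$, which forces $Y(\tau)=0$.
Thus $\tau$ is holomorphic, and $\zeta$ is a holomorphic frame of the conormal
bundle. Its Gram matrix with respect to $\omega$ is $2\im\tau$. The curvature of
$\det W^{1,0}$ along $M$ is therefore
$$\gamma=-i\partial\bar\partial\log\det\im\tau\geq0.$$
This is the pull-back of the invariant K\"ahler form of the Siegel space, whose
holomorphic sectional curvature has a negative upper bound. The adjunction
isomorphism $K_X|_M\cong K_M\otimes\det W^{1,0}$ is an isometry, so
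\begin{equation}\label{adj}
\Ric(\omega_M)=\Ric(\omega)|_M+\gamma.
\end{equation}
Finally, $T(Y,\zeta)=\frac i2Y(\tau)(\im\tau)^{-1}\bar\zeta$. Hence
$q:=\tr_{\omega_M}\gamma$ is a fixed positive multiple of $|T|^2$. In
particular, $q$ is a smooth non-negative function on $X$.

\smallskip

{\it The Schwarz lemma on a leaf.} As $X$ is compact, the leaves are complete.
Moreover, $X$ is covered by finitely many open sets such that, in suitable
holomorphic coordinates, the leaf through any of their points contains the graph
of a holomorphic map on a ball of fixed radius around that point. These
graphs depend smoothly on the point. So $(M,\omega_M)$ has bounded geometry, and
smooth functions on $X$ restrict to functions as in {\bf (A)}.

Fix $\varepsilon>0$ and apply {\bf (A)} with $\psi=-\varphi_\varepsilon|_M$. By
(\ref{adj}) the resulting complete metric satisfies
$$\Ric(\tilde\omega)=\Ric(\omega_M)+i\partial\bar\partial\varphi_\varepsilon
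-\varepsilon\,i\partial\bar\partial u
\geq-\varepsilon\omega_M-\varepsilon\,i\partial\bar\partial u
=-\varepsilon\tilde\omega.$$
Now {\bf (B)}, applied to $\tau$ on the universal cover, gives
$\gamma\leq C\varepsilon\tilde\omega$, where $C$ depends only on $N-n$. Let
$\Delta_F=\tr_{\omega_M}i\partial\bar\partial$, a positive multiple of the
Laplace-Beltrami operator of the leaves. Taking traces we get
\begin{equation}\label{schwarz}
q\leq C\varepsilon\,(n+\Delta_Fu)\qquad\hbox{on }M.
\end{equation}
Both $u$ and $\Delta_Fu$ are bounded on $M$. We will not need to know how $u$
depends on $M$ or on $\varepsilon$.

\smallskip

{\it Averaging.} Let $P_s$ be the heat semigroup of $\Delta_F$ and set
$q_r=\frac1r\int_0^rP_sq\,ds$. A manifold of bounded geometry is stochastically
complete. Therefore $P_s1=1$, and Dynkin's formula gives
$\int_0^rP_s\Delta_Fu\,ds=P_ru-u$. From (\ref{schwarz}) we obtain
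$$0\leq q_r\leq C\varepsilon\Big(n+\frac2r\sup_M|u|\Big)\qquad\hbox{on }M.$$
Let first $r\to\infty$ and then $\varepsilon\to0$. As $M$ was arbitrary,
$q_r\to0$ at every point of $X$. Also $q_r\leq\max_Xq$.

The volume form $\omega^N$ is a constant multiple of
$\eta^n\wedge\sigma^{N-n}$. Here $\eta^n$ is proportional to the volume form
of the leaves, and $\sigma^{N-n}$ is a holonomy invariant transverse volume
form, because $\sigma$ is closed. By {\bf (C)} and dominated convergence
$$\int_Xq\,\omega^N=\lim_{r\to\infty}\int_Xq_r\,\omega^N=0.$$
Hence $q=0$ and $T=0$.\qed

\bigskip

{\em Proof of Thm.\ \ref{torelli}}. We first show that a form $v$ which splits
$\omega$ is parallel. Apply Prop.\ \ref{foliation} to $\eta=\omega_i$ and
$\sigma=\omega-\omega_i$. It shows that each eigenbundle of $A$ is holomorphic.
Since the eigenvalues are constant, $\nabla^{0,1}A=0$. As $A$ is self-adjoint,
$\nabla^{1,0}A=0$ as well.

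Assume {\it i)}. The first order criterion for $\alpha=\omega^{N-1}$ shows that
$v\wedge\omega$ is harmonic. Then so is $v\wedge\omega^{N-1}$, i.e.\ $\Lambda v$
is constant, and $d^*v=-d^c\Lambda v=0$. Thus $v$ is harmonic and
$*v\in\kh_\omega^{N-1,N-1}$. The criterion for $\alpha=*v$ shows that $v^2$ is
harmonic, which proves {\it ii)}. Condition {\it ii)} implies {\it iii)} by
Prop.\ \ref{split}, {\it a)} and the previous paragraph. Parallel forms lie in
$\kj_\omega$, so {\it iii)} implies {\it iv)}. Clearly {\it iv)} implies {\it i)}.

If $\omega$ and $\omega'$ have the same harmonic $(N-1,N-1)$-forms, then
$v=\omega'$ satisfies Prop.\ \ref{split}, {\it b)}. Hence $\omega'$ is parallel
with respect to $\omega$, which means that the two Levi-Civita connections
agree. The converse is {\it iv)} for $v=\omega'-\omega$.\qed

\bigskip

A parallel real $(1,1)$-form which is not a multiple of $\omega$ decomposes the
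holomorphic tangent bundle. This leads to the following

\begin{corollary}---
Let $N\geq2$, let $-K_X$ be nef, and assume that the holomorphic tangent bundle
is indecomposable, e.g.\ let $X$ be an irreducible Calabi-Yau or hyperk\"ahler
manifold. Then the map $\omega\mapsto\kh_\omega^{N-1,N-1}$, defined on all
K\"ahler forms up to scale, is injective and has injective differential. For no
K\"ahler metric on $X$ is the square of a non-zero primitive harmonic real
$(1,1)$-form harmonic. In particular, if $h^{1,1}(X)\geq2$, then $X$ carries no
geometrically formal K\"ahler metric.\qed
\end{corollary}

\begin{remark}---
The assertion on squares was expected in \cite[Sect.\ 4]{H1} for Ricci-flat
metrics on K3 surfaces. For Ricci-flat metrics it can also be deduced from
Prop.\ \ref{split} and Sekigawa's theorem \cite{Se}, in the manner of
\cite{Na}.

In Thm.\ \ref{torelli} the bidegree $(N-1,N-1)$ cannot be replaced by $(1,1)$.
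On the flag manifold $SU(3)/T^2$, which is Fano and not a product, the invariant
K\"ahler forms make up a two-dimensional cone. For each of them the harmonic
$(1,1)$-forms are the closed invariant ones.

We do not decide whether, for a Ricci-flat $\omega$, first order stationarity of
$\kh_\omega^{1,1}$ alone forces $v$ to be parallel. Nor do we classify the
non-parallel elements of $\kj_\omega$ when $-K_X$ is not nef.
\end{remark}

\end{document}
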